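# Exact equation of state and first-order transitions of spin-3/2 fermions in a one-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the attractive spin-3/2 Hubbard chain as a function of chemical potential and magnetic field, rigorously and in the thermodynamic limit. In explicit regions of the phase diagram, with or without single-ion anisotropy, the ground-state energy is exactly that of free fermions or of a two-component Hubbard chain. For the $SU(4)$ chain with $|U|\ge 65J$ we prove that there is a first-order line, on which a polarized gas of atoms coexists with a gas of holes in a sea of quartets. For sufficiently strong attraction we also prove that the gas of atoms ends at a second first-order boundary, which we locate asymptotically. At zero field, by contrast, all density jumps tend to zero as $U\to-\infty$.

## I. Introduction

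Atoms with hyperfine spin 3/2 can bind into pairs, trions and quartets, and a magnetic field makes these states compete. On a chain at zero field, $SU(4)$ attraction produces a quartet liquid [1] and, at half filling, an atomic density wave (ADW) [2]. The continuum gas is integrable, and its field-driven transitions are found to be continuous [3]. The lattice model has no such solution.

Most of what is known about the polarized chain is numerical. Density matrix renormalization group studies reported segregation at strong coupling [4]. Milner and Feiguin [5] mapped the $(\mu,h)$ plane on chains of 16 sites and classified its regions by the number of partially filled bands. They also saw density jumps at zero field for large $|U|$, read them as a trend toward phase separation, and therefore concentrated on moderate coupling. The rigorous results of Ref. [6] concern the particle-hole symmetric point at zero field.

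Here we replace a large part of the finite-size diagram by theorems and extend it to strong coupling. The mechanism behind the first-order transitions is that a Fermi sea pays energy at a wall. It goes back to the segregation proofs for the Falicov–Kimball and asymmetric Hubbard models [7], where one species is immobile or slow by assumption. In our case all four species have the same hopping.

Section II introduces the model and the tools. Section III gives the results and their proofs, first for the $SU(4)$ chain and then with anisotropy. Section IV summarizes and lists what remains open.

## II. Model and method

On an open chain of $L$ sites we take the Hamiltonian of Ref. [5],

$$
H=-J\sum_{i,\alpha}\big(c^\dagger_{i\alpha}c_{i+1,\alpha}+{\rm H.c.}\big)+\sum_i\Big(\frac U2N_i^2+\frac V2\mathbf S_i^2-hS^z_i-\mu N_i\Big),\tag{1}
$$

with $J>0$, $U<0$, $V\le0$ and $h\ge0$. Let $E_L$ be its lowest eigenvalue over all particle numbers, and let $e=\lim E_L/L$. Joining two chains lowers the energy by an amount between $0$ and $4J$, so

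$$
Le\le E_L\le Le+4J.\tag{2}
$$

The function $e$ is concave. The density is $n=-\partial_\mu e$ and the magnetization is $s=-\partial_he$. Put

$$
\nu=2U-\mu,\qquad \kappa=h+U-\tfrac32V,\qquad b=-\tfrac32\kappa-\tfrac38V .
$$

Particle-hole symmetry gives $e(-\nu)=e(\nu)-4\nu$, so we take $\nu\ge0$. The letters $c,C$ denote positive constants independent of $L$ and $U/J$.

Label the flavors $\alpha=\frac32,\frac12,-\frac12,-\frac32$ by $j=1,2,3,4$. A site state is then a set $A$ of flavors. We call $[m]=\{1,\dots,m\}$, $m=0,\dots,4$, the *ladder states*, and all others *excited*. The ladder energies are

$$
(\epsilon_0,\dots,\epsilon_4)=(0,\ b+\nu,\ 2\nu-2\kappa,\ b+3\nu,\ 4\nu).
$$

The on-site term of (1) is bounded below by the diagonal operator

$$
\epsilon(A)=\epsilon_{|A|}+h\,z(A),\qquad z(A)=\sum_{j\in A}j-\tfrac12|A|(|A|+1),\tag{3}
$$

where $z\ge1$ on excited states. Indeed, the two operators differ only on the two-particle singlet, by $-3V\ge0$.

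Order the fermion modes first by flavor and then by site. Every hop between occupation configurations then has matrix element $-J$. A hop that connects two pairs of ladder states on a bond is necessarily a *swap*, $([m],[m+1])\leftrightarrow([m+1],[m])$.

We obtain lower bounds in two ways. First, we may drop a hop if we subtract $\lambda$ from the energy of one of its configurations and $J^2/\lambda$ from the other, because

$$
2J|\psi\psi'|\le\lambda|\psi|^2+(J^2/\lambda)|\psi'|^2 .
$$

We call these amounts *charges*. Second, we may merge configurations, using a lattice form of the Hoffmann-Ostenhof inequality [8].

**Lemma 1.** *Let $H_1,H_2$ have off-diagonal elements $0$ or $-J$. Let $\pi$ map configurations of $H_1$ to configurations of $H_2$ without raising the diagonal energy. Suppose it sends hops to hops, and distinct hops out of one configuration to distinct hops. Then $\min{\rm spec}\,H_1\ge\min{\rm spec}\,H_2$.*

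*Proof.* Given $\psi$, set $\phi(y)^2=\sum_{x\in\pi^{-1}(y)}|\psi(x)|^2$ with $\phi\ge0$. The hops between $\pi^{-1}(y)$ and $\pi^{-1}(y')$ form a matching. By Cauchy–Schwarz, their sum of $|\psi(x)\psi(x')|$ is at most $\phi(y)\phi(y')$. Hence $\phi$ has the same norm as $\psi$ and no greater energy. ∎

Next consider spinless fermions with site energy $a$. Let $F_\ell(a)$ be their lowest energy on an open chain of $\ell$ sites. The bulk energy is

$$
f(a)=-\frac{2J}{\pi}(\sin k-k\cos k),\qquad a=2J\cos k,
$$

with $f=0$ for $a\ge2J$. For $0<k\le\pi/2$ define

$$
\sigma_1=J(1-\cos k)-|f|-\frac{Jk}{11}\min\Big(1,\frac{3k}2\Big),\qquad \sigma=\min(|f|,\sigma_1).
$$

**Lemma 2.** *If $F_\ell<0$, then $F_\ell\ge\ell f+\sigma_1$. Consequently $F_\ell\ge\ell f+\sigma$ for all $\ell\ge1$. Moreover $\sigma>0$, and $\sigma_1\ge Jk^2/8$ for $k\le2/3$.*

*Proof.* Let $q=\pi/(\ell+1)$. Suppose $p\ge1$ levels are negative, and put $\varphi=(p+\frac12)q$. Then $q<k$ and $\varphi\le3k/2$. Summing the levels gives

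$$
-F_\ell=\frac{2J}{q}(\sin\varphi-\varphi\cos k)+J\sin\varphi\Big(\frac1{\sin(q/2)}-\frac2q\Big)-J(1-\cos k).
$$

The first term is largest at $\varphi=k$, where it equals $(\ell+1)|f|$. The bracket in the second term, divided by $q$, is increasing and is below $1/11$ at $q=\pi/2$. This proves the bound. The last two claims follow from $1-\cos k\ge4k^2/\pi^2$ and $|f|\le2Jk^3/3\pi$. ∎

For asymptotic statements we use the Schrieffer–Wolff theorem of Bravyi, DiVincenzo and Loss [9]. Suppose a sum of single-site terms with gap at least $|U|$ is perturbed by one- and two-site terms of size $O(J)$. For large $|U|/J$, the $p$-th order effective Hamiltonian then gives the ground-state energy with error $O(LJ^{p+1}/|U|^p)$, uniformly in $L$.

## III. Results

### A. $SU(4)$ case

In this part $V=0$, and we write

$$
a=\epsilon_1=\tfrac32(|U|-h)+\nu,\qquad w=\frac{4J^2}{3|U|}.
$$

For $h\le|U|$ we have $\epsilon_2\ge4a/3$, $\epsilon_3=a+2\nu$ and $\epsilon_4=4\nu$. Every excited state has $\epsilon(A)\ge|U|$.

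We call $[0],[1]$ *low* and $[3],[4]$ *high*. A *segment* is a maximal string of low sites or of high sites. A *wall* is a bond joining a low site to a high one.

#### 1. Phase diagram

**Theorem 1.** *Let $h\le|U|$ and $a=2J\cos k\in(0,2J)$. If*

$$
\frac{8J^2}{h}\le\sigma\,\min\Big(1,\frac43\cos k\Big),\tag{4}
$$

*then $e=f(a)$ exactly.*

Suppose (4) holds strictly at $\nu=0$. Just below $\mu=2U$ the system is then a free gas of $\alpha=3/2$ atoms. By symmetry, just above $\mu=2U$ it is a free gas of $\alpha=-3/2$ holes in the filled lattice. Thus **the density jumps from $k/\pi$ to $4-k/\pi$**, and the two gases coexist at intermediate densities.

For example, $h=|U|-2J/3$ gives $k=\pi/3$ and $\sigma>0.1867J$. Condition (4) is then strict for $|U|\ge65J$, and $n$ jumps from $1/3$ to $11/3$. As $|U|\to\infty$, the first-order line covers every compact part of $0<|U|-h<4J/3$.

*Proof.* The free gas is an eigenstate of $H$, so $e\le f$. For the lower bound put $r=8J^2/h$. Condition (4) implies $h\ge8J$.

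*Step 1: removing excited states.* Drop every hop that is not a swap. A ladder bond $([m],[m'])$ with $d=|m-m'|\ge2$ has $d$ such hops. Each leads to a bond configuration with total $z=d-1$. Charge $r/d$ to the ladder configuration and $dh/8$ to the other. For all remaining dropped hops, charge $J$ to each side.

Give each bond half of the energy $hz$ of its two sites. This pays the charges on every bond configuration that contains an excited site:

| Bond configuration | Total charge | Available energy |
|---|---|---|
| one hop from a ladder bond, $d=2$ | $2(h/4)$ | $h/2$ |
| one hop from a ladder bond, $d=3$ | $3h/8+2J$ | $h$ |
| one hop from a ladder bond, $d=4$ | $h/2+3J$ | $3h/2$ |
| any other | at most $4J$ | at least $h/2$ |

Apply Lemma 1 with $A\mapsto[|A|]$ on each site. Then $E_L$ is at least the ground-state energy of the ladder Hamiltonian

$$
H'=K+\tfrac43aN_2-r(W+2R),\qquad K=T+aN_{\rm odd}.
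$$

Here $T$ contains the swaps. The operators $N_{\rm odd}$ and $N_2$ count sites with odd $m$ and with $m=2$. The number of walls is $W$, and $R$ counts maximal strings of $[2]$'s. We used that at most $W+2R$ bonds have $d\ge2$.

*Step 2: two bounds on $K$.* The map $m\mapsto m\bmod2$ sends swaps to free-fermion hops. Lemma 1 therefore gives

$$
K\ge F_L\ge Lf.\tag{5}
$$

Alternatively, drop the swaps involving $[2]$, at a total charge of at most $2JR$. The segments then become fixed, independent free-fermion chains. If there are $S$ of them, Lemma 2 and $N_2\ge R$ give

$$
K\ge Lf+\sigma S-(2J-|f|)R.\tag{6}
$$

*Step 3: combining them.* The strings of $[2]$'s leave at least $R-1$ blocks, and each block has one more segment than walls. Thus $S\ge W+R-1$.

Give (6) the weight $\lambda=r/\sigma\le1$ and (5) the weight $1-\lambda$. Since $r\le\lambda|f|$,

$$
H'\ge Lf-r+\big(\tfrac43a-2J\lambda\big)R\ge Lf-r,
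$$

where the last step is (4). Divide by $L$ and let $L\to\infty$. ∎

At lower fields the gas competes with the ADW, whose energy per site is $2\nu-w$ to leading order. Put $\eta=J(J/|U|)^{7/6}$, which is $o(w)$.

**Theorem 2.** *Let $h\le|U|$, and let $|U|/J$ be sufficiently large.*

*(a) Uniformly for $a\ge J$,*

$$
e=\min\{f(a),\,2\nu-w\}+O(\eta).\tag{7}
$$

*(b) Fix $0<\xi<1$, and follow the line of constant $a$ on which $f(a)=-\xi w$. There is a point $\nu_c=(1-\xi)w/2+O(\eta)$ such that $e=f(a)$ exactly for $\nu\ge\nu_c$, while $n-\frac23s\ge c$ for $\nu<\nu_c$. The constants and the threshold on $|U|/J$ may depend on $\xi$.*

The free gas has $n=\frac23s$, so the transition at $\nu_c$ is first order at finite $U$. At $\mu=2U$ the two branches of (7) cross at

$$
h_c\simeq|U|-\frac{4J}3+\frac{2J}3\Big(\frac{2\pi J}{|U|}\Big)^{2/3}.
$$

*Proof of (a).* Concavity and symmetry give $e(\nu,h)\le e(\nu,0)\le e(0,0)+2\nu$. The alternating state $[0][4][0][4]\cdots$ in the second-order effective Hamiltonian gives $e(0,0)\le-w+O(J^3/U^2)$. Together with $e\le f$, this proves the upper bound.

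For the lower bound, monotonicity in $h$ and $\nu$ lets us assume $|U|-h\le4J/3$ and $\nu\le2J$. Put $\zeta=J(J/|U|)^{2/3}$. Since $\sigma\ge cJk^3$, Theorem 1 settles the claim unless $a\ge2J-C\zeta$.

In that case apply Ref. [9] with unperturbed part $|U|\sum_iz(A_i)$. The effective Hamiltonian is $T+\sum_i\epsilon_{m_i}+H^{(2)}$, where $H^{(2)}$ is a sum of three-site terms of norm $O(w)$. On sites in the states $[0]$ and $[4]$ it reduces to $-wW$, because each wall permits four virtual hops of energy $3|U|$.

Let $\rho$ be the ground-state density of $[1],[2],[3]$. The ground-state energy is nonpositive. Using (5) with $a-\zeta$ in place of $a$ gives $\zeta\rho\le|f(a-\zeta)|+Cw\le Cw$. By Cauchy–Schwarz, replacing $H^{(2)}$ by $-wW$ costs $O(w\sqrt\rho)=O(\eta)$ per site.

Now drop the swaps involving $[2]$. Their charge is paid by $\epsilon_2>2J$. Put $\nu'=\min(\nu,w)$. Up to a total error $O(w\rho L)$, each high segment costs at least $4\nu'$ more than a low segment of the same length.

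Pair consecutive segments within each block, assigning at most two walls to each pair and none to a leftover segment. A pair of lengths $\ell,\ell'$ has energy at least

$$
F_\ell+F_{\ell'}+2(2\nu'-w).
$$

Let $e_*=\min(f,2\nu'-w)\le0$, which equals the minimum in (7). There are three cases.

- If both $F$'s vanish, the energy is at least $2e_*\ge(\ell+\ell')e_*$.
- If one is negative and $\sigma_1\ge2w$, Lemma 2 bounds the energy below by $(\ell+\ell')f$.
- Otherwise $k^2\le16w/J$, so $|f|=O(\eta)$, and the energy is at least $(\ell+\ell')(e_*-|f|)$.

Leftover segments and $[2]$'s also cost at least $e_*$ per site. ∎

*Proof of (b).* Suppose $e<f$. Take a normalized ground state $\psi\ge0$ of $H$, and let $\rho L$ now denote the expected number of sites that are not low. We show that $\rho\ge c$ as $L\to\infty$.

A hop moves an end of a low segment by at most one site and never merges two segments. Fix $\ell\ge2$, and call a low segment *long* if its length is at least $\ell$. Let $\Lambda$ be the union of the long segments and $M_\ell$ their expected number.

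The *weight* of a hop is the product $\psi\psi'$ of the amplitudes it connects. A hop is *critical* if it changes the length of a low segment between $\ell-1$ and $\ell$. Let $\Phi_\ell$ be the total weight of critical hops.

*Step 1: the ends of long segments move rarely.* For any real function $g$ of the configuration,

$$
\langle g\psi,(H-E_L)g\psi\rangle=J\sum_{\rm hops}\psi\psi'(g-g')^2 .
$$

Take $g=\mathbf 1[A_i=A]\,u_i$, where $u_i=\theta^{{\rm dist}(i,\Lambda)}$, $\theta=0.95$, and $A$ is excited or equal to $[2]$. Emptying site $i$ lowers the left side by $\epsilon(A)\|g\psi\|^2$, and the result is still nonnegative. Summing over $i$ gives

$$
\epsilon(A)\,Q_A\le J\sum_i\sum_{\rm hops}\psi\psi'(g-g')^2,\qquad Q_A=\sum_i\|g\psi\|^2.\tag{8}
$$

Write $Q_2=Q_{[2]}$, and let $Q_X$ be the sum of $Q_A$ over excited $A$. The double sum has four kinds of terms.

1. Critical hops contribute at most $C\Phi_\ell$, since changes in $u_i$ decay geometrically away from the affected segments.
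2. Noncritical hops not touching $i$ contribute at most $8(\theta^{-1}-1)^2Q_A$. At most 16 hops out of a configuration change $u_i$ in this way, each by a factor $\theta^{\pm1}$.
3. Noncritical swaps of a $[2]$ at $i$ contribute at most $2\theta^{-2}Q_2$, by Cauchy–Schwarz.
4. The remaining hops have an excited site on their bond, before or after. By Cauchy–Schwarz they contribute at most $C\sqrt{Q_XM_\ell}$. Here we use that the sum of $u_i^2$ over bonds that are not entirely low is at most $C$ times the number of long segments.

Excited states have $\epsilon(A)\ge|U|$. Also $\epsilon_2\ge7J/3$, since $a$ is close to $2J$, whereas $2\theta^{-2}+8(\theta^{-1}-1)^2<2.25$. Solving (8) first for $Q_X$ and then for $Q_2$ gives

$$
\sqrt{Q_XM_\ell}+Q_2\le C\Big(\frac wJM_\ell+\Phi_\ell\Big).\tag{9}
$$

A hop on the bond just outside a low segment either involves an excited site or swaps $[1]$ and $[2]$. Up to a constant, the right side of (9) therefore bounds the total weight of hops that lie, before or after, at an end of a long segment.

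Repeat the argument with $u_i\equiv1$. Terms 1 and 2 are then absent, and $\rho L$ replaces $M_\ell$. A hop is critical for at most two values of $\ell$, so

$$
\sum_\ell\Phi_\ell\le C\frac wJ\rho L.\tag{10}
$$

*Step 2: long segments are rare.* Remove the hops at the ends of long segments, bounding their expectation by (9). The remaining hops preserve $\Lambda$. Bound the long segments by Lemma 2 and the intervening pieces by (2). This gives

$$
(f-e)\langle|\Lambda|\rangle+\big[\min(\ell\xi w,\sigma_1)-Cw\big]M_\ell\le CJ\Phi_\ell+4J.\tag{11}
$$

On our line $k$ is of order $(J/|U|)^{1/3}$, so $\sigma_1/w\to\infty$. For large $|U|/J$ the bracket is therefore at least $w$ for all $\ell\ge\ell_0$, where $\ell_0$ depends only on $\xi$.

Divide by $L$ and pass to a subsequence along which all these densities converge. Write $m_\ell=\lim M_\ell/L$. Equations (10) and (11) give $\sum_{\ell\ge\ell_0}m_\ell\le C\rho$. Since $f>e$, they also show that the density of $\Lambda$ tends to zero as $\ell\to\infty$. Using $m_\ell\le\rho$,

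$$
1-\rho=\sum_{\ell\ge1}m_\ell\le(\ell_0+C)\rho ,
$$

and so $\rho\ge c$.

*Step 3: the jump.* In terms of the flavor densities $n_j$, the slope of $e$ along a line of constant $a$ is

$$
\frac{de}{d\nu}=n-\tfrac23s=\tfrac23\sum_j(j-1)n_j\ge\tfrac23\rho .
$$

Thus $e$ rises with slope at least $c$ until it reaches its upper bound $f$, and is constant afterwards. Equation (7) locates that point to within $O(\eta)$. ∎

#### 2. Unpolarized states

At $h=0$, Eq. (7) has a corner at $2\nu=w$, between the vacuum and the ADW. On a finer scale this corner is smooth.

Put $t=2J^4/(3|U|^3)$. Let $u(p)$ be the ground-state energy per site of spinless fermions at density $p$, with unit hopping and nearest-neighbor repulsion $28/45$. This is the XXZ chain with anisotropy $\Delta=14/45$. We use the known fact that, for $|\Delta|<1$, its energy is a strictly convex function of the magnetization [10].

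**Theorem 3.** *Let $h=0$ and $4\nu=2w+(22/45+y)t$. For each fixed $y$,*

$$
\lim_{U\to-\infty}\frac et=\min_{0\le x\le1/2}\Big[(1-x)\,u\Big(\frac x{1-x}\Big)+yx\Big].\tag{12}
$$

*The largest jump of $n(\mu)$, taken over all $\mu$, tends to zero as $U\to-\infty$.*

*Proof.* Apply Ref. [9] to fourth order, with empty and full sites as the low-energy states. (The corresponding expansion on the square lattice appears in Ref. [11].) Relative to one quartet, the occupations $(3,1)$, $(2,2)$ and $(1,2,1)$ cost $3|U|$, $4|U|$ and $5|U|$. In units of $J^4/|U|^3$, the connected fourth-order terms are:

| Process | Value |
|---|---|
| quartet hop | $-24/(3\cdot4\cdot3)=-2/3$ |
| diagonal, $(4,0)$ | $-2/3+(4/3)(4/9)=-2/27$ |
| diagonal, $(4,0,0)$ | $-4/3^3=-4/27$ |
| diagonal, $(0,4,0)$ | $-48/(3\cdot5\cdot3)+2(4/3)(4/9)=16/135$ |

The negative terms count virtual paths, and the positive ones are normalization corrections. Reflected and particle-hole conjugate patterns have the same values.

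Add the second-order energy $-w$ per wall. With quartet operators $B_i$ and $q_i=B_i^\dagger B_i$, we obtain, up to boundary terms,

$$
\frac{H_{\rm eff}}t=\sum_i\Big[-(B_i^\dagger B_{i+1}+{\rm H.c.})+\Big(\frac{2w}t-\frac2{15}\Big)q_iq_{i+1}+\frac{28}{45}q_iq_{i+2}+yq_i\Big].
$$

The ground-state energy is nonpositive, so adjacent quartets have density $O(t/w)$. By Cauchy–Schwarz, hops that create or destroy an adjacency contribute $O(\sqrt{t/w})$ per site. Without those hops, adjacent quartets are frozen, and deleting them raises the energy by at most $O(t/w)$ per site. In the limit we may therefore forbid adjacent quartets.

Now remove the empty site that follows each quartet, as in Ref. [12]. At quartet density $x$ this leaves the spinless chain defined above, with length $(1-x)L+O(1)$. This proves (12).

The function $(1-x)u(x/(1-x))$ inherits strict convexity from $u$. The limit in (12) is therefore continuously differentiable, and its derivative falls from $1/2$ to $0$ as $y$ increases. Since $e$ is concave, both one-sided values of $n/4$ converge to this derivative, locally uniformly in $y$. For $\nu>0$ the density is monotone and lies in $[0,2]$, so little of its variation lies outside a large window of $y$. Particle-hole symmetry covers $\nu\le0$. ∎

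The trend toward zero-field phase separation inferred in Ref. [5] thus does not survive at strong coupling in the infinite chain.

#### 3. Paired states at finite field

For $V=0$ and any $U<0$, at most two bands are partially filled once $h\ge|U|+2J$.

To see this, put $a_j=\epsilon_j-\epsilon_{j-1}=\nu+\kappa(j-\frac52)$, where now $\kappa\ge2J$. When the flavors above $j$ are absent, adding an atom of flavor $j$ costs at least $a_j$. Its kinetic energy is at least $-2J$. Hence flavor 4 can be emptied without raising the energy, and so can flavor 3 if $a_3\ge2J$. Otherwise $a_1\le-2J$, and the same argument for holes fills flavor 1.

What remains is a two-component Hubbard chain. The next result lowers the required excess $h-|U|$ to order $J^2/|U|$ and includes the anisotropy.

### B. Broken $SU(4)$ symmetry

For $p=1,2$, consider the states in which all flavors below $p$ are full and all flavors above $p+1$ are empty. This subspace is invariant for every $V$. On it, $H$ is the Lieb–Wu Hubbard chain [13] with site energies $\epsilon_{p-1},\epsilon_p,\epsilon_p+h,\epsilon_{p+1}$. Its interaction is

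$$
U-\tfrac34V\quad(p=1),\qquad U-\tfrac94V\quad(p=2).
$$

Let $E_L^{(p)}$ be its ground-state energy, and put

$$
\gamma=\max(2\nu,\kappa),\qquad \Gamma=h+\min(\epsilon_1,\epsilon_2,\epsilon_3)-\min_m\epsilon_m .
$$

**Theorem 4.** *Let $V\le0$. If $\Gamma\ge8J$ and $\gamma(\Gamma-4J)\ge32J^2$, then for every $L$,*

$$
E_L=\min\big(E_L^{(1)},E_L^{(2)}\big).
$$

*Proof.* Only the lower bound needs proof, and we may use the diagonal energies (3). Choose $p=1$ if $2\nu\ge\kappa$, and $p=2$ otherwise. Call the four site states of that subspace *inner*, the other ladder states *outer*, and all remaining states *heavy*.

Define $\pi$ as follows.

- It fixes the inner states.
- For $p=1$ it sends $[3]\mapsto[1]$ and $[4]\mapsto[0]$. For $p=2$ it sends $[0]$ and $[4]$ to $[2]$. Each outer site gains at least $\gamma$.
- It sends heavy states to the lowest ladder state, which is inner. Each heavy site gains at least $\Gamma$.

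Drop all hops with a heavy site on their bond, before or after. A hop between two inner sites leaves both inner. Every other retained hop is a swap, which $\pi$ sends to a Hubbard hop. A bond configuration admits at most one swap, so the hop conditions of Lemma 1 hold.

It remains to pay the charges from half of the gains of each bond's sites. When a dropped hop starts from a bond with no heavy site, charge $\gamma/8$ there and $8J^2/\gamma$ to its image. Such a bond contains an outer site and has at most four hops, so its gain $\gamma/2$ suffices. For the other dropped hops, charge $J$ to each side.

A heavy state becomes non-heavy under at most two single-flavor changes. Indeed, it has at most two ladder neighbors. It has exactly two only when it has the form $[m-1]\cup\{m+1\}$, and then it is not a neighbor of the excited inner state. A bond containing a heavy site is therefore charged at most

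$$
\max\big(4J,\ 2J+16J^2/\gamma\big)\le\Gamma/2 .
$$

Lemma 1 now gives $E_L\ge E_L^{(p)}$. ∎

For $V=0$ one has $\Gamma\ge|U|$. When $|U|\ge8J$, the theorem therefore applies as soon as $2|\mu-2U|$ or $h-|U|$ is at least $32J^2/(|U|-4J)$.

For $U=V$, the anisotropic case of Ref. [5], it applies at every $U<0$ and every $\mu$ once $h\ge8J$. The chain $p=2$ is then repulsive, with interaction $5|U|/4$. The half-filled insulator at these fields is thus the Lieb–Wu insulator.

## IV. Conclusion

At strong $SU(4)$ attraction, the four theorems together determine the equation of state outside a window of size $O(J^2/|U|)$ around $(\mu,h)=(2U,|U|)$. The result is exact except in a thin strip containing the quartet phases, where it is asymptotic. Phase separation occurs at finite field, both between the two polarized gases and at the boundary of the density-wave region. The zero-field density curve has a continuous scaling limit.

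Several questions remain open. The threshold $65J$ is sufficient but not optimal, and the first-order results do not reach the values $|U|=J$ and $2J$ of the phase diagrams in Ref. [5]. Theorem 3 does not exclude zero-field jumps at finite coupling. We have not treated the decay of correlations or the anisotropic chain at weak field near half filling.
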